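# Nearly-Tight Bounds for Explorable Heap Selection

Claude

*Autonomous unpublished manuscript*

**Abstract.** In explorable heap selection, an agent with little memory walks on a binary min-heap and must find its $n$-th smallest key, paying for every edge it crosses. Karp, Saks and Wigderson posed the problem in 1986 as a model of branch-and-bound. With $O(\log n)$ words of memory, the randomized complexity was known to lie between $\Omega(n\log n/\log\log n)$ and $O(n\log^3 n)$. We close this gap up to $\log\log n$ factors with an algorithm of expected time $O(n\log n\,\log\log n\,\log\log\log n)$. We also give a deterministic algorithm with time $O(n\log^3 n)$ in the same space, improving the bound $n\exp(O(\sqrt{\log n}))$ from 1986. Both algorithms treat parts of the heap as the arms of an improving bandit and play these arms one at a time.

## 1 Introduction

A branch-and-bound solver must repeatedly decide whether to keep working on its current subproblem or move to another. The bounds attached to subproblems increase down the search tree, and only nodes with small bounds need to be examined. Always moving to the best open node avoids useless work, but each move between distant nodes is expensive, and the list of open nodes may not fit in memory. Staying put is cheap, but the solver may sink its effort into a part of the tree that turns out not to matter.

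Karp, Saks and Wigderson [KSW86] isolated this tradeoff as *explorable heap selection*. They gave deterministic and randomized algorithms with time $n\exp(O(\sqrt{\log n}))$. Borst, Dadush, Huiberts and Kashaev [BDHK23] later gave a randomized algorithm with time $O(n\log^3 n)$ and space $O(\log n)$. They also proved a lower bound of $\Omega(n\log n/\log\log n)$ in that space. Two questions remained: which power of $\log n$ is the right one, and is randomness needed for near-linear time in small space?

We answer both using an idea from the improving multi-armed bandits problem, in which the value of an arm increases with the number of times it has been pulled. The random round robin algorithm of Blum and Ravichandran ([BR25]; see [Rav26, Chapter 3]) takes the arms in random order. It stays with an arm while a threshold test holds and abandons it permanently at the first failure. Its analysis shows that time spent on a wrong arm has already earned reward, and then solves a recurrence.

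A part of a heap behaves like such an arm, since its $t$-th smallest key increases with $t$. The new difficulty is that pulling this arm is itself a selection problem. A constant-factor loss at each level of the recursion would therefore compound into a polynomial loss. We show that the random order cancels this loss: what we waste on abandoned arms is repaid, in expectation, by the keys of arms we never play.

### 1.1 Our Contributions

1. In Section 3, we give a randomized algorithm with expected time $O(n\log n\,\log\log n\,\log\log\log n)$ and space $O(\log n)$. This is within a factor $(\log\log n)^{2+o(1)}$ of the lower bound, so the complexity in logarithmic space is $n\log^{1+o(1)}n$.
2. In Section 4, we give a deterministic algorithm with time $O(n\log^3 n)$ and space $O(\log n)$. To our knowledge, it is the first deterministic algorithm with time $n\,\mathrm{polylog}\,n$ and polylogarithmic space.

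| citation | type | time | space |
|---|---|---|---|
| [KSW86] | deterministic | $n\exp(O(\sqrt{\log n}))$ | $O(\log^{2.5}n)$ |
| [KSW86] | randomized | $n\exp(O(\sqrt{\log n}))$ | $O(\sqrt{\log n})$ |
| [BDHK23] | randomized | $O(n\log^3 n)$ | $O(\log n)$ |
| [BDHK23] | lower bound, randomized | $\Omega(n\log n/\log\log n)$ | $O(\log n)$ |
| **Theorem 3.5** | randomized | $O(n\log n\log\log n\log\log\log n)$ | $O(\log n)$ |
| **Theorem 4.3** | deterministic | $O(n\log^3 n)$ | $O(\log n)$ |

*Table 1: Results for explorable heap selection. Randomized running times are in expectation.*

### 1.2 Related Work

The closest work is [BDHK23]. Their algorithm picks a random unexplored subtree, searches it recursively with a doubling budget, and checks candidate keys by a truncated depth-first search, a check that goes back to [KSW86]. We use all three ingredients. We differ in grouping the subtrees into very few arms, and in charging each recursive call to the rank it returns rather than the rank requested.

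Taking subproblems in random order and skipping those that cannot improve the current answer is Chan's randomized optimization technique [Cha99]. We use it to bound the cost of walking over known parts of the heap. For exact selection in small space, we follow the multi-pass method of Munro and Paterson [MP80] with the summary of Greenwald and Khanna [GK01].

If travel is free and memory is linear, Frederickson [Fre93] selects from a heap in $O(n)$ time. When keys are integers, one can search over numerical thresholds, as in [HLL+19], at a cost that depends on their range. Our algorithms only compare keys. For improving bandits themselves, see [BR25, Rav26] and the recent work of Li [Li26]. We borrow the strategy of [BR25], but our proofs do not use its theorems.

## 2 Formal Preliminaries

We follow the model of [KSW86, BDHK23].

**Definition 2.1.** An instance of *explorable heap selection* is an integer $n\ge2$ and an infinite complete binary tree with distinct keys, in which each key is larger than that of its parent. An agent starts at the root. It sees the key of its current node, can move to the parent or to either child, and cannot mark nodes. It must output the $n$-th smallest key. *Time* is the number of moves. *Space* is the number of words stored, where a word holds a key or an $O(\log n)$-bit integer.

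**Example 2.2.** Suppose the small keys lie on two paths from the root and alternate between them. Visiting the nodes in increasing order of key takes $\Theta(n^2)$ moves. Following one path without checking the other is also unsafe, since the other path might hold all of the small keys.

Throughout, $\lambda=\lceil\log_2 n\rceil+4$ and $H_k=\sum_{i\le k}1/i$. We write $A$ for a sufficiently large absolute constant.

### 2.1 Segments

The *depth-first rule at threshold $a$* is left-to-right depth-first search with one change: after stepping down to a node with key greater than $a$, the agent steps straight back up. We call such a pair of moves a *touch*. An *item* is either a touch or a single move that is not part of a touch.

**Definition 2.3.** A *segment* $\sigma$ with threshold $a$ is a finite sequence of consecutive items of a walk that obeys the depth-first rule at $a$. Its *size* $|\sigma|$ is the number of items. The *keys of $\sigma$* are all keys in the subtrees rooted at the nodes it touches. We write $\mathrm{rank}_\sigma(v)$ for the number of keys of $\sigma$ that are at most $v$. This number may be infinite.

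We use two operations. *Cutting* a segment into consecutive pieces partitions its keys. For $v\ge a$ of finite rank, the *expansion* $\sigma[v]$ is the segment with threshold $v$ that has the same first and last moves as $\sigma$. Its keys are the keys of $\sigma$ that exceed $v$. Each key passed turns one touch into four items, so

$$|\sigma[v]|=|\sigma|+3\,\mathrm{rank}_\sigma(v).\tag{1}$$

Let $\sigma_0$ consist of the two touches of the root's children, with the root's key as threshold. Our task is to find the key of rank $n-1$ in $\sigma_0$.

Every segment we use arises from $\sigma_0$ by cutting and expanding, so it crosses no edge twice in the same direction. We can therefore store a segment in $O(1)$ words: its threshold, and the direction and lower key of its first and last moves. The agent can follow the depth-first rule forward or backward. To tell which child it has just come from, it re-inspects the left child, which costs a constant factor in time. All routines below begin and end at the first node of their segment.

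**Fact 2.4.** Using $O(1)$ words, the agent can do the following.

- In time $O(|\sigma|)$, it can find the size or the smallest key of $\sigma$, or walk to and from a given piece of $\sigma$.
- In time $O(|\sigma|+M)$, it can compute $\min\{\mathrm{rank}_\sigma(v),M\}$ for any key $v$ or for $v=\infty$.

For the second statement, the agent follows the rule at threshold $v$, stops after seeing $M$ keys of $\sigma$ that are at most $v$, and retraces its steps.

### 2.2 Selecting Below a Known Key

Once we know a key of moderate rank, selection needs no recursion. We use the following result of [GK01]. For fixed $\epsilon>0$, a deterministic comparison-based algorithm can read $N$ items once, using $O(\log N)$ words, and return an item whose rank is within $\epsilon N$ of the median.

**Lemma 2.5.** Suppose the agent knows a key $U$ with $\mathrm{rank}_\sigma(U)=N<\infty$.

(a) It can deterministically find the key of any given rank $r\le N$ in time $O((|\sigma|+N)\log(2N))$ and space $O(\log(2N))$.

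(b) If $N>4q$, it can find a key with rank in $[2q,4q]$ in expected time $O(|\sigma|\log(N/q)+N)$ and space $O(1)$.

*Proof.* For (a), maintain an interval that contains the desired key. One walk over $\sigma[U]$ finds an approximate median of the keys in the interval, and a second walk computes its rank. This either finds the desired key or removes a constant fraction of the candidates. Hence $O(\log(2N))$ walks suffice.

For (b), repeat the following while the current rank $N$ of $U$ exceeds $4q$. Pick a uniformly random key of $\sigma$ that is at most $U$, and replace $U$ by it if its rank is at least $2q$. A step takes time $O(|\sigma|+N)$. With constant probability, the new rank lies in $[N/2,3N/4]$. Summing over the geometrically decreasing values of $N$ gives the bound. ∎

## 3 Upper Bound

In this section, we present a randomized procedure $\mathrm{Advance}(\sigma,q)$. Given $1\le q\le n$ and a segment with at least one touch, it returns a key whose rank in $\sigma$ lies in $[q,4q]$.

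Let $m=\lceil2+\log_{9/8}\lambda^2\rceil$, and let $k$ be the smallest positive integer with $k\ge2mH_k$. Then

$$k=O(m\log m)=O(\log\log n\,\log\log\log n).$$

**Algorithm.** We cut $\sigma$ into $k$ pieces, which serve as the arms, and consider them in random order. A *pull* of an arm is a recursive call that finds a later key in that arm. We keep pulling while the key we receive has rank below $q$ in $\sigma$, and we abandon the arm the first time it does not. The last failing key $U$ is an upper bound on what we still need. We skip any arm that has few keys below $U$.

> **Algorithm 1:** $\mathrm{Advance}(\sigma,q)$, where $\sigma$ has threshold $a$
>
> 1. If $q\le k$, find the smallest key and expand, $q$ times. Return the last key found.
> 2. Cut $\sigma$ into $k$ arms $\sigma_1,\dots,\sigma_k$ of size at most $|\sigma|/k+1$. Set $g_0\gets\lceil q/\lambda^2\rceil$ and $U\gets\infty$.
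> 3. For each arm $i$ in uniformly random order, skip it if $\mathrm{rank}_{\sigma_i}(U)<3q$. Otherwise *play* it:
>    - Set $v\gets a$ and $c\gets0$.
>    - Repeat $g\gets\max\{g_0,\lfloor c/4\rfloor\}$, $\;v\gets\mathrm{Advance}(\sigma_i[v],g)$, $\;c\gets\mathrm{rank}_{\sigma_i}(v)$, until $\mathrm{rank}_\sigma(v)\ge q$.
>    - Set $U\gets v$.
> 4. If $\mathrm{rank}_\sigma(U)\le4q$, return $U$. Otherwise return a key with rank in $[2q,4q]$, using Lemma 2.5(b).

Every comparison of a rank with a multiple of $q$ uses the truncated count of Fact 2.4.

Fix a call with $q>k$. Then $g_0\le q/4$. Also $c<q$ before every pull, so every recursive call has $g\le q/4$. By induction on $q$, a pull increases $c$ by an amount in $[g,4g]$, which we call its *gain*.

Let $c_i$ be the number of keys of arm $i$ whose rank in $\sigma$ is below $q$, so that $\sum_i c_i=q-1$. For a played arm, let $\gamma_i$ be the total gain of its pulls, which is the final value of $c$. We first bound what we can spend on one arm.

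**Claim 3.1.** A played arm $i$ is pulled at most $m$ times, and $\gamma_i\le2c_i+4g_0\le3q$.

*Proof.* The first pull makes $c\ge g_0\ge q/\lambda^2$. Each later pull gains at least $\max\{1,\lfloor c/4\rfloor\}\ge c/8$. Since pulls occur only while $c<q$, there are at most $m$ of them.

Before the last pull, either $c=0$ or the current key has rank below $q$ in $\sigma$. In both cases $c\le c_i$. The last gain is at most $4g\le\max\{4g_0,c\}$. ∎

Next, we show that most arms are skipped. Let $f_i(t)$ be the $t$-th smallest key of arm $i$, with $f_i(t)=\infty$ if the arm has no keys. For the analysis only, relabel the arms so that $f_1(3q)\le f_2(3q)\le\cdots$.

**Claim 3.2.** Arm $i$ is played with probability at most $1/i$, and no arm is played after arm 1. At the end of line 3, we have $q\le\mathrm{rank}_\sigma(U)\le3kq$.

*Proof.* When the turn of arm $i$ begins, $U$ is either $\infty$ or a key of another arm. So the arm is played exactly when $f_i(3q)<U$. If it is played, Claim 3.1 shows that the new value of $U$ is at most $f_i(3q)$. Thus $U$ never increases, and $U\le f_i(3q)$ after the turn of arm $i$, whether or not it was played.

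It follows that arm $i$ can be played only if it precedes all of arms $1,\dots,i-1$ in the random order. This has probability $1/i$, and it gives the first two statements.

At the end, each arm has at most $3q$ keys that are at most $U$. Some arm has a touch, so some arm is played. Hence $U$ is a key that ended the inner loop, and its rank is at least $q$. ∎

In particular, line 4 is well defined and the returned rank lies in $[q,4q]$. Call this rank $\Gamma$, and let $P$ be the set of played arms. Claim 3.1 allows a loss of a factor of two on each arm. The next lemma shows that this loss disappears in expectation.

**Lemma 3.3.** $\mathbb E\big[\sum_{i\in P}\gamma_i\big]\le\mathbb E[\Gamma]+4g_0H_k$.

*Proof.* Define

$$D=\sum_{i\ge2,\ i\in P}c_i-\sum_{i\ge2,\ i\notin P}c_i .$$

The numbers $c_i$ are not random, and each arm $i\ge2$ is played with probability at most $1/2$. Hence $\mathbb E[D]\le0$. Also $\mathbb E|P|\le H_k$. It therefore suffices to show that, in every run,

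$$\sum_{i\in P}\gamma_i-\Gamma\le D+4g_0|P|.\tag{2}$$

First, suppose the algorithm returns $U$, and let $\ell$ be the last arm played. Exactly $\gamma_\ell$ keys of arm $\ell$ are at most $U$. Since $\mathrm{rank}_\sigma(U)\ge q$, at least $c_i$ keys of every other arm $i$ are at most $U$. So $\Gamma\ge\gamma_\ell+\sum_{i\ne\ell}c_i$, and Claim 3.1 gives

$$\sum_{i\in P}\gamma_i-\Gamma\le\sum_{i\in P\setminus\{\ell\}}(c_i+4g_0)-\sum_{i\notin P}c_i .$$

By Claim 3.2, arm 1 is not in $P\setminus\{\ell\}$. This proves (2).

Otherwise, $\Gamma\ge2q>2\sum_ic_i$, and Claim 3.1 gives

$$\sum_{i\in P}\gamma_i-\Gamma\le4g_0|P|-2\sum_{i\notin P}c_i .$$

Since $D\ge-\sum_{i\notin P}c_i$, inequality (2) holds again. ∎

We can now set up and solve the recurrence for the running time. We measure time against the rank returned. This makes the last pull of the last arm free of waste: either its whole gain counts toward $\Gamma$, or $\Gamma$ is large enough to cover it.

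**Lemma 3.4.** There is $\phi=O(k\lambda)$ such that every call with $q\le n$ has expected time at most $2Ak\,|\sigma|+\phi\,\mathbb E[\Gamma]$.

*Proof.* Let $\psi=2Ak$ and $\phi_0=Ak$. For $j\ge1$, define

$$\delta_j=4H_k\left(\frac1{\lambda^2}+\frac{1}{4^{j-1}k}\right),\qquad \phi_j=(1+\delta_j)(\phi_{j-1}+25\psi)+Ak .$$

We show by induction on $j$ that a call with $q\le4^jk$ has expected time at most $\psi|\sigma|+\phi_j\mathbb E[\Gamma]$.

**Base Case:** If $q\le k$, line 1 makes $q$ walks of length $O(|\sigma|+q)$. This takes time at most $Ak(|\sigma|+q)$.

**Induction:** Since $\phi_j\ge\phi_{j-1}$, we may assume $4^{j-1}k<q\le4^jk$. Then $4g_0H_k\le\delta_jq\le\delta_j\Gamma$.

We first count the time outside recursive calls. By Claims 3.1 and 3.2, the expected number of pulls is at most $mH_k\le k/2$. Each pull and each of the $k$ skip decisions takes time $O(|\sigma|+q)$, by Fact 2.4. Line 4 takes expected time $O(k(|\sigma|+q))$, by Claim 3.2 and Lemma 2.5(b). The total is at most $Ak(|\sigma|+q)$.

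Now consider one pull. We have $c\le8g$, so by (1) its segment has size at most

$$|\sigma|/k+1+3c\le|\sigma|/k+25g .$$

Moreover, $g\le4^{j-1}k$, and the gain is at least $g$. Conditioned on everything before the pull, the inductive assumption bounds its expected time by

$$\psi|\sigma|/k+(\phi_{j-1}+25\psi)\,\mathbb E[\text{gain}].$$

There are at most $mk$ pulls, so we may sum these bounds and take expectations. Using Lemma 3.3, the expected time of the call is at most

$$Ak(|\sigma|+q)+\frac k2\cdot\frac{\psi|\sigma|}k+(\phi_{j-1}+25\psi)(1+\delta_j)\,\mathbb E[\Gamma]\;\le\;\psi|\sigma|+\phi_j\,\mathbb E[\Gamma].$$

This completes the induction.

Finally, $n\le4^\lambda k$, and

$$\sum_{j\le\lambda}\delta_j\le\frac{4H_k}\lambda+\frac{16H_k}{3k}=O(1).$$

Unrolling the definition gives $\phi_\lambda\le e^{\sum_j\delta_j}\big(\phi_0+\lambda(25\psi+Ak)\big)=O(k\lambda)$. ∎

**Theorem 3.5.** There is a randomized algorithm for explorable heap selection that is always correct, uses space $O(\log n)$, and has expected time $O(n\log n\,\log\log n\,\log\log\log n)$.

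*Proof.* Run $\mathrm{Advance}(\sigma_0,n-1)$. By Lemma 3.4, this takes expected time $O(nk\lambda)$. It returns a key with rank between $n-1$ and $4(n-1)$. Lemma 2.5(a) then finds the key of rank $n-1$ in time $O(n\log n)$.

The recursion has depth $O(\log n)$, since $q$ drops by a factor of at least 4 at each level. Each call stores $O(1)$ segments, keys and counters, and one permutation of $k$ arms. The permutation takes $O(k\log k)=O(\log n)$ bits, so it fits in $O(1)$ words. The final selection uses $O(\log n)$ words. ∎

## 4 Removing Randomness

The previous section used the random order twice. It repaid the waste on abandoned arms, and it kept us from walking over every arm at every pull. A deterministic algorithm may have to play all of its arms, so we need a substitute for both.

**Main Ideas.** To control waste, we test an arm much more often, after about every $|\sigma|/\lambda^2$ keys. Starting a new recursive call after each test would be too expensive, so we suspend the call and resume it later. Here it is essential that we play one arm at a time and never return to an abandoned one. Each call then has at most one suspended child, and the entire state is a single stack. Two arms suffice.

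The procedure $\mathrm{Stream}(\sigma)$ runs until its caller discards it. From time to time it *reports* a key together with that key's rank in $\sigma$. It then waits at the first node of $\sigma$ until it is resumed. The reports need not be increasing.

> **Algorithm 2:** $\mathrm{Stream}(\sigma)$
>
> Set $\tau\gets\sigma$, and repeat the following *phase*, whose *size* is $S=|\tau|$.
>
> 1. If $S\le\lambda^2$, let $w$ be the smallest key of $\tau$ and go to line 5.
> 2. Set $q\gets\lceil S/12\rceil$ and $\Delta\gets\lceil S/\lambda^2\rceil$. Cut $\tau$ into arms $\tau_1,\tau_2$ of size at most $\lceil S/2\rceil$.
> 3. For each arm $\tau_i$ that contains a touch, start $\mathrm{Stream}(\tau_i)$, set $t\gets0$, and repeat:
>    - Run it until it reports a key $v$ whose rank $c$ in $\tau_i$ is at least $\min\{t+\Delta,q\}$. Set $t\gets c$.
>    - *Test* $v$. If $\mathrm{rank}_\tau(v)<q$, report $v$. Otherwise set $u_i\gets v$, discard $\mathrm{Stream}(\tau_i)$, and abandon the arm.
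> 4. Let $U=\min_iu_i$. Use Lemma 2.5(a) to find the key $w$ of rank $q$ in $\tau$.
> 5. Report $w$ and set $\tau\gets\tau[w]$.

The rank of a reported key in $\sigma$ is its rank in $\tau$ plus the number of keys passed in earlier phases. We call a phase *small* if $S\le\lambda^2$ and *large* otherwise. In a small phase we put $q=1$. In either case, a phase passes exactly $q$ keys, and all its reports have rank at most $q$ in $\tau$.

**Claim 4.1.** In a large phase of size $S$, every phase begun by one of the two recursive calls has size at most $4S/5$. The phase terminates, and in line 4 we have $q\le\mathrm{rank}_\tau(U)\le4q$.

*Proof.* A report of rank at least $q$ in $\tau_i$ is always tested, and it fails the test. Since every phase ends with a report, $\mathrm{Stream}(\tau_i)$ begins a phase only after passing at most $q-1$ keys. By (1), that phase has size at most

$$\lceil S/2\rceil+3(q-1)\le3S/4+1/2\le4S/5 .$$

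By induction on the size, these phases terminate, so each arm is eventually abandoned.

Each such phase passes at most $q$ keys, so $u_i$ has rank at most $2q$ in $\tau_i$. Hence $\mathrm{rank}_\tau(U)\le4q$. The lower bound holds because $U$ failed its test. ∎

A caller may discard a call at any report. We therefore bound the time needed to reach every rank, and not only the ranks at which phases end. Let $\phi_0=A\lambda^2$ and $\psi_0=0$. For $j\ge1$, define

$$\psi_j=\psi_{j-1}+\frac{4\phi_{j-1}}{\lambda^2}+A\lambda,\qquad\phi_j=\phi_{j-1}+A\lambda^2+18\psi_j .\tag{3}$$

**Lemma 4.2.** Suppose $c\ge1$ and $|\sigma|+3(c-1)\le\min\{3n,\ \lambda^2(5/4)^j\}$. Then $\mathrm{Stream}(\sigma)$ makes its first report of rank at least $c$ within $\psi_j|\sigma|+\phi_jc$ moves, including those of its recursive calls.

*Proof.* By (1), every phase begun before that report has size at most $|\sigma|+3(c-1)$. We use induction on $j$.

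**Base Case:** If $j=0$, all these phases are small. Each passes one key in at most $A\lambda^2$ moves.

**Induction:** Consider a large phase of size $S$, and let $1\le c'\le q$. We bound the time from the start of the phase until its first report of rank at least $c'$ in $\tau$. Let $c_i$ be the number of keys of arm $i$ with rank below $c'$ in $\tau$, so that $c_1+c_2=c'-1$.

Suppose we test a key whose rank in $\tau_i$ exceeds $c_i$. Its rank in $\tau$ is at least $c'$. So we either make the report we are waiting for, or abandon the arm. Until such a test occurs, we have $t\le c_i$. Therefore, in the period under consideration, $\mathrm{Stream}(\tau_i)$ runs no longer than until its first report of rank at least $c_i''=\min\{c_i+\Delta,q\}$.

As in Claim 4.1, $|\tau_i|+3(c_i''-1)\le4S/5$, so the inductive assumption applies. Since $\Delta\le2S/\lambda^2$, the two recursive calls together take time at most

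$$\psi_{j-1}S+\phi_{j-1}\big(c'+4S/\lambda^2\big).$$

Every test that passes raises $t$ by at least $\Delta$, so there are at most $c'/\Delta+2$ tests. Each takes time $O(S)$, including the walks to and from the suspended call. Line 4 takes time $O(S\lambda)$, by Claim 4.1 and Lemma 2.5(a). The time outside recursive calls is thus at most $A\lambda^2c'+A\lambda S$. By (3), the total is at most

$$\psi_jS+(\phi_{j-1}+A\lambda^2)\,c'.\tag{4}$$

Now sum over the phases. Apply (4) with $c'=q$ to each completed large phase. If the last phase is large, apply it there with $c'$ equal to the rank still missing. A small phase passes one key in time at most $A\lambda^2$. Counting $c'=1$ for small phases, the values $c'$ add up to $c$.

It remains to add up the sizes of the large phases. The first has size at most $|\sigma|+3c$. A large phase with parameters $S$ and $q$ is followed by one of size $S+3q\le15q$. The sizes therefore sum to at most $|\sigma|+18c$. The total time is at most

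$$\psi_j|\sigma|+(\phi_{j-1}+A\lambda^2+18\psi_j)\,c=\psi_j|\sigma|+\phi_jc .\qquad∎$$

**Theorem 4.3.** There is a deterministic algorithm for explorable heap selection with time $O(n\log^3n)$ and space $O(\log n)$.

*Proof.* We first solve (3). Let $z_j=\phi_j/\lambda^3+\psi_j/\lambda^2+A$, so that $z_0\le2A$. The first equation gives

$$\frac{\psi_j-\psi_{j-1}}{\lambda^2}\le\frac{4z_{j-1}}\lambda .$$

Since $\lambda\ge4$, it follows that $\psi_j/\lambda^2\le2z_{j-1}$. The second equation then gives

$$\frac{\phi_j-\phi_{j-1}}{\lambda^3}\le\frac{37z_{j-1}}\lambda .$$

Hence $z_j\le(1+41/\lambda)z_{j-1}$. For $j=O(\lambda)$, we conclude that $\phi_j=O(\lambda^3)$ and $\psi_j=O(\lambda^2)$.

Run $\mathrm{Stream}(\sigma_0)$ until its first report of rank at least $n-1$. Lemma 4.2 applies with $c=n-1$ and some $j=O(\lambda)$, so this takes time $O(n\lambda^3)$. The last phase has size at most $3n$, so the reported key has rank $O(n)$. Lemma 2.5(a) now finds the key of rank $n-1$ in time $O(n\log n)$.

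Each call stores $O(1)$ words and has at most one child in memory. By Claim 4.1, the stack has depth $O(\log n)$. Only one selection runs at a time, and it uses $O(\log n)$ words. ∎

## 5 Conclusion

We showed that explorable heap selection in logarithmic space has randomized complexity $n\log^{1+o(1)}n$, and that near-linear time does not require randomness. Both algorithms stay with one part of the heap while its keys may still be needed, and give it up for good once they are not.

Our bounds are not exactly tight, and we have not optimized the constants. A factor of $(\log\log n)^{2+o(1)}$ separates Theorem 3.5 from the lower bound of [BDHK23]. We also do not know whether the larger time bound in Theorem 4.3 is necessary for deterministic algorithms. Finally, the lower bound depends on the memory restriction, and it would be interesting to know whether linear time is possible when memory is unlimited.
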